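\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Hopf bifurcation for time-fractional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hopf bifurcation theorem for analytic systems of differential equations with Caputo derivatives, of equal or different orders. An explicit Lyapunov coefficient decides stability at the critical parameter. In the supercritical case, a closed curve attracts all solutions that start in a fixed neighborhood of the equilibrium, except those on a manifold of codimension two. The memory produces a drift of order $t^{1-\beta}$ in the phase. The equation has neither a semigroup structure nor a spectral gap. We therefore split the solution operator into an oscillatory part and an algebraically decaying part, as Grande did for the space-time fractional Schr\"odinger equation. Finally, we prove instability in the subcritical case.
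\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-fractional systems}

The subject of this paper is the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{array}{ll}
\partial_t^{\beta_j}x_j=f_j(\mu,x), & t>0,\quad j=1,\dots,n,\\
x(0)=x_0\in\RR^n,
\end{array}\right.
\end{equation}
where $0<\beta_j\leq 1$ and $\beta:=\min_j\beta_j<1$. The function $f$ is real analytic near $(0,0)\in\RR\times\RR^n$, and $f(\mu,0)=0$. The derivatives are those of Caputo, so a solution is a continuous function satisfying
\begin{equation}\label{volterra}
x_j(t)=x_{0,j}+\frac{1}{\Gamma(\beta_j)}\int_0^t(t-s)^{\beta_j-1}f_j(\mu,x(s))\,ds .
\end{equation}
Solutions exist locally, are unique, and depend continuously on $(\mu,x_0)$. They can be continued while they remain in a compact subset of the domain of $f$, see \cite{Die,GLS}.

For ordinary differential equations, the theorem of Andronov and Hopf describes what happens when a pair of eigenvalues crosses the imaginary axis \cite{Kuz}. A limit cycle is born, and the sign of one coefficient determines whether it attracts the nearby solutions. We ask whether the same is true for \eqref{ivp}.

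\subsection{Background about fractional dynamics}

Suppose for now that all the orders equal $\beta$. Matignon showed that a linear system is asymptotically stable exactly when its eigenvalues are nonzero and lie in the sector $|\arg z|>\beta\pi/2$ \cite{Mat}. Cong, Doan, Siegmund and Tuan proved the corresponding theorems on linearized stability, instability and stable manifolds \cite{CDST1,CDST2,CDST3}. For recent work on Lyapunov functions and on linear systems of different orders, see \cite{SZ} and \cite{DH}. Linearization does not decide stability on the boundary of the sector.

Sustained oscillations appear in computations when eigenvalues cross this boundary. For instance, Wang and Li asked whether the fractional Brusselator has a limit cycle when the sum of its orders is less than one, and studied this numerically \cite{WL}, see also \cite{GD}. Abdelouahab, Hamri and Wang proposed the crossing as a criterion for Hopf bifurcation \cite{AHW}. Spectral criteria of this type, supported by simulations, are in common use \cite{DDS,DB}.

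It is less clear what such a criterion implies. The equation has no nonconstant periodic solutions \cite{TH,KS}. It does not define a flow on $\RR^n$ either, and different solutions may meet \cite{CT}. Periodic solutions become possible if the lower limit in the derivative is moved to $-\infty$ \cite{YS}, but this changes the problem. To our knowledge, there was no theorem showing that the solutions of \eqref{ivp} approach a bifurcating cycle, nor a general criterion for stability at the crossing.

\subsection{Background and properties of the linear flow}

Write $f(\mu,x)=A_\mu x+g(\mu,x)$ with $g=O(|x|^2)$, and
\[g(0,x)=\tfrac12B_2(x,x)+\tfrac16B_3(x,x,x)+O(|x|^4),\]
where $B_2,B_3$ are symmetric and complex multilinear. Using principal branches, set
\[\Lambda(s)=\diag(s^{\beta_j}),\qquad \Delta_\mu(s)=\Lambda(s)-A_\mu .\]
Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] The function $\det\Delta_0$ has simple zeros at $\pm i\omega$, with $\omega>0$, and no other zeros in $\Re s\geq0$.
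\end{itemize}
In particular $A_0$ is invertible. For equal orders, (H) says that $(\pm i\omega)^\beta$ are simple eigenvalues of $A_0$ and that the other eigenvalues are in the stable sector.

Let $\lambda(\mu)$ be the zero of $\det\Delta_\mu$ near $i\omega$, and let $\gamma(\mu)=\Re\lambda(\mu)$. Choose a column $v$ and a row $\ell$, analytic in $\mu$, with
\[\Delta_\mu(\lambda)v=0,\qquad \ell\Delta_\mu(\lambda)=0,\qquad \ell\Delta_\mu'(\lambda)v=1 .\]

For equal orders, the critical modes at $\mu=0$ solve $i^{\pm\beta}\partial_t^\beta u=\omega^\beta u$. Up to conjugation, this is a single Fourier mode of the time-fractional Schr\"odinger equation studied by Grande \cite{Gra}. Its solution operators are Mittag-Leffler functions, which satisfy
\begin{align*}
E_\beta((i\omega t)^\beta)&=\tfrac1\beta e^{i\omega t}+O(t^{-\beta}),\\
t^{\beta-1}E_{\beta,\beta}((i\omega t)^\beta)&=\tfrac1\beta(i\omega)^{1-\beta}e^{i\omega t}+O(t^{-1-\beta}).
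\end{align*}
The idea that we take from \cite{Gra} is to separate these two contributions in the Duhamel formula. The oscillatory one is a group, to which classical tools apply, and the decaying one is estimated directly. In \cite{Gra} the classical tools are smoothing and maximal estimates. Here they come from bifurcation theory.

In our setting the splitting turns \eqref{ivp} into
\begin{equation}\label{split}
x=2\Re(zv)+y,\qquad
\left\{\begin{array}{l}
z'=\lambda z+\ell g(x),\quad z(0)=\lambda^{-1}\ell A_\mu x_0,\\[2pt]
y=T(t)x_0+\int_0^tK(t-s)g(x(s))\,ds ,
\end{array}\right.
\end{equation}
where $z\in\CC$, $T(t)=O(t^{-\beta})$ and $K(t)=O(t^{-1-\beta})$. The main difficulty is that $T$ is not integrable and $K$ has no first moment. The initial value is thus felt for much longer than the time scale $|\gamma|^{-1}$ of the bifurcation.

\subsection{Statement of results}

We begin with the Brusselator. It has an attracting cycle for every order, including the range $2\beta<1$ considered in \cite{WL}.

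\begin{theorem}\label{thmB}
Let $0<\beta<1$ and $b_*=2+2\cos(\beta\pi/2)$, and consider
\[\partial_t^\beta x_1=1-(b+1)x_1+x_1^2x_2,\qquad \partial_t^\beta x_2=bx_1-x_1^2x_2 .\]
There is $\delta>0$ such that the solution is global whenever $|b-b_*|<\delta$ and $0<|x_0-(1,b)|<\delta$. If $b\leq b_*$, it converges to $(1,b)$. If $b>b_*$, then
\[x(t)=P_b(\theta(t))+O(t^{-\beta}),\qquad \theta(t)=\Omega_bt+\big(D_b(x_0)+o(1)\big)t^{1-\beta}.\]
Here $P_b$ is a simple closed curve of diameter comparable to $\sqrt{b-b_*}$. The curve and the frequency $\Omega_b>0$ are independent of $x_0$, and $D_b$ is a nonconstant affine function.
\end{theorem}

For the general case we define, at $\mu=0$,
\begin{multline}\label{lyap}
c=\ell\Big[\tfrac12B_3(v,v,\bar v)-B_2\big(v,A_0^{-1}B_2(v,\bar v)\big)\\
+\tfrac12B_2\big(\bar v,\Delta_0(2i\omega)^{-1}B_2(v,v)\big)\Big],\qquad a=\Re c .
\end{multline}

\begin{theorem}\label{main}
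Assume \textup{(H)} and $a\neq0$. There are $\varepsilon>\delta>0$ such that the following statements hold for $|\mu|<\delta$.
\begin{enumerate}
\item[(i)] If $a\gamma<0$, there are a frequency $\Omega_\mu=\omega+O(\mu)$ and a simple closed analytic curve
\[P(\phi)=\sum_kP_ke^{ik\phi}=2r_0\Re(e^{i\phi}v)+O(r_0^2),\qquad r_0^2=-\frac{\gamma}{a}\,(1+O(\mu)),\]
whose Fourier coefficients satisfy $\Lambda(ik\Omega_\mu)P_k=(f(\mu,P))_k$. That is, $P(\Omega_\mu t)$ solves the equation with lower limit $-\infty$.

\item[(ii)] Let $x$ solve \eqref{ivp}, with $|x(t)|\leq\varepsilon$ for all $t\geq0$. Then either $x(t)\to0$, or $a\gamma<0$ and there is a phase $\theta$ such that, as $t\to\infty$,
\begin{equation}\label{asym}
\begin{aligned}
x(t)&=P(\theta(t))+O(t^{-\beta}),\\
\theta'(t)&=\Omega_\mu+\sum_{j=1}^nd_j(\mu)\,(x_0-P_0)_j\,\frac{t^{-\beta_j}}{\Gamma(1-\beta_j)}+O(t^{-2\beta}).
\end{aligned}
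\end{equation}
The vector $d(\mu)$ is analytic in $\mu$, and
\[d(0)\cdot\xi=-a^{-1}\Im\big(\bar c\,\ell B_2(v,A_0^{-1}\xi)\big).\]

\item[(iii)] If $\gamma>0$, the points $|x_0|<\delta$ whose solution remains in $|x|\leq\varepsilon$ and tends to $0$ form an analytic submanifold $W_\mu$ of codimension two. When $n=2$, $W_\mu=\{0\}$.

\item[(iv)] If $a<0$, every solution with $|x_0|<\delta$ is global, remains in $|x|\leq\varepsilon$, and satisfies $|x(t)|\lesssim(|x_0|+\gamma_+)^{1/2}$. For $\gamma\leq0$ the origin is asymptotically stable and $|x(t)|\lesssim(1+t)^{-\beta/2}$. For $\gamma>0$, \eqref{asym} holds whenever $x_0\notin W_\mu$.
\end{enumerate}
\end{theorem}

Our last result shows that stability is lost abruptly when $a>0$.

\begin{theorem}\label{thmsub}
Assume \textup{(H)} and $a>0$. The constants in Theorem \ref{main} can be chosen so that the following also hold.
\begin{enumerate}
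\item[(i)] For $\mu=0$, there are arbitrarily small $x_0$ whose solution leaves the ball $|x|\leq\varepsilon$.
\item[(ii)] If $\gamma>0$, every solution with $|x_0|<\delta$ and $x_0\notin W_\mu$ leaves this ball.
\item[(iii)] If $\gamma<0$, then \eqref{asym} holds for some $x_0$ on the boundary of the basin of attraction of the origin.
\end{enumerate}
\end{theorem}

Some comments on these statements are in order.

\begin{rem}
Suppose that the orders are equal and $d(\mu)\cdot(x_0-P_0)\neq0$. Then a solution satisfying \eqref{asym} is not asymptotic to any periodic function. Indeed, translating by multiples of the period shows that such a function would be $P(\Omega_\mu t+\theta_0)$. Since $P$ is simple, $\theta(t)-\Omega_\mu t$ would converge, whereas its size is comparable to $t^{1-\beta}$.
\end{rem}

\begin{rem}
The closest earlier results concern Volterra equations. Diekmann and van Gils constructed center manifolds for compactly supported kernels \cite{DvG}, and Staffans proved bifurcation of periodic solutions for equations with infinite delay \cite{Sta}. Part (i) of Theorem \ref{main} is of the latter kind, and we obtain it by the usual Lyapunov--Schmidt method, see \cite{CR}. Formula \eqref{lyap} is the classical one \cite{Kuz} with $\Delta_0(s)$ in place of $s-A_0$. Our contribution is the description of the initial value problem, where the exponential weights used for center manifolds are not available.
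\end{rem}

\begin{rem}
For equal orders and a fixed $\gamma>0$, a local stable manifold is given by \cite{CDST3}, in a neighborhood that depends on $\mu$. Our neighborhood does not depend on $\mu$. To achieve this we use complex time, an idea familiar from Neishtadt's work on delayed loss of stability \cite{Nei}.
\end{rem}

\begin{rem}
No transversality condition on $\gamma$ is needed. We do not treat the degenerate case $a=0$, and we do not claim that the rate $t^{-\beta/2}$ is always optimal.
\end{rem}

\subsection{Notation}

We write $\jb t=1+|t|$, $\gamma_+=\max(\gamma,0)$ and $(K*G)(t)=\int_0^tK(t-s)G(s)\,ds$. A hat denotes the Laplace transform. We usually omit $\mu$, and we set
\[\kappa(t)=\min(t^{\beta-1},t^{-1-\beta}),\qquad \Sigma_\vartheta=\{t\in\CC:|\arg t|\leq\vartheta\}\cup\{0\}.\]
The function $\kappa$ is decreasing and integrable on $(0,\infty)$. There are three kinds of constants in the proofs.
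\begin{itemize}
\item $C$ and the constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $f$ and the orders.
\item $\nu$ is a positive quantity that also depends on $\varepsilon$, and tends to $0$ with it. It may change from line to line.
\item $C_*$ and the constants in $O_*(\cdot)$ may also depend on $\varepsilon$, $\mu$ and the solution. The errors in \eqref{asym} and in Theorem \ref{thmB} are of this kind.
\end{itemize}

\subsection{Outline}
Section \ref{sec:lin} contains the estimates for $K$ and $T$. In Section \ref{sec:amp} we construct a family of periodic profiles and derive an equation for the amplitude. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorem \ref{thmsub} in Section \ref{sec:inst}. Appendix \ref{appA} justifies \eqref{split}, and Appendix \ref{appB} deduces Theorem \ref{thmB}.

\section{Linear estimates}\label{sec:lin}

\subsection{The decaying part}

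The matrix $\Delta_0(s)$ is invertible when $|s|$ is small or large. By (H) and Rouch\'e's theorem, there is $\vartheta\in(0,\pi/8)$ such that, for small $\mu$, the only zeros of $\det\Delta$ in $\Sigma_{\pi/2+3\vartheta}$ are $\lambda_+=\lambda$ and $\lambda_-=\bar\lambda$. The residues of $\Delta^{-1}$ at these points are $\Pi_+=v\ell$ and $\Pi_-=\bar v\bar\ell$. Let $\mathcal C$ be the boundary of this sector, oriented upwards. We define
\[K(t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}\Delta(s)^{-1}\,ds,\qquad T(t)=-\int_0^\infty K(t+\sigma)A\,d\sigma .\]
Both are real for $t>0$.

\begin{proposition}\label{kernel}
The functions $K$ and $T$ are holomorphic on $\Sigma_{2\vartheta}\setminus\{0\}$, where
\begin{equation}\label{Kbound}
|K(t)|\lesssim\kappa(|t|),\qquad |T(t)|\lesssim\jb t^{-\beta},\qquad T'=KA ,
\end{equation}
and $T$ is uniformly continuous on $\Sigma_{2\vartheta}$. For $\Re s\geq0$,
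\begin{equation}\label{Khat}
\widehat K(s)=\Delta(s)^{-1}-\sum_\pm\frac{\Pi_\pm}{s-\lambda_\pm},
\end{equation}
and the right-hand side is bounded and holomorphic in $|\arg s|<\pi/2+3\vartheta$. For $t\geq1$,
\begin{equation}\label{Texp}
T(t)=-A^{-1}\diag\Big(\frac{t^{-\beta_j}}{\Gamma(1-\beta_j)}\Big)+O(t^{-2\beta}).
\end{equation}
Moreover, up to an error $O(t^{-2})$, $T(t)$ is a finite sum of real powers of $t$ with real matrix coefficients.
\end{proposition}

\begin{proof}
For $s\in\mathcal C$ and $t\in\Sigma_{2\vartheta}$ we have $|e^{st}|\leq e^{-|s||t|\sin\vartheta}$ and
\[|\Delta(s)^{-1}|\lesssim|s|^{-\beta},\qquad|\Delta(s)^{-1}+A^{-1}|\lesssim|s|^\beta .\]
The first bound gives $|K|\lesssim|t|^{\beta-1}$. Since $\int_{\mathcal C}e^{st}ds=0$, the second gives $|K|\lesssim|t|^{-1-\beta}$. The remaining assertions in \eqref{Kbound} and the continuity of $T$ follow.

For $\Re s>0$, Fubini's theorem gives $\widehat K(s)=\frac1{2\pi i}\int_{\mathcal C}\Delta(\sigma)^{-1}(s-\sigma)^{-1}d\sigma$. Closing the contour to the right yields \eqref{Khat}, which extends to $\Re s=0$ by continuity.

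Next, $\Delta^{-1}\Lambda=I+\Delta^{-1}A$, and therefore
\[T(t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}\Delta(s)^{-1}\Lambda(s)\,\frac{ds}s ,\]
because both sides have the same derivative and vanish at infinity. On $\mathcal C$ we have
\[\Delta^{-1}\Lambda=-\sum_{m=1}^{N-1}(A^{-1}\Lambda)^m+O(|s|^{N\beta}+|s|^N).\]
The error contributes $O(t^{-N\beta})$ for $t\geq1$. By Hankel's formula, a power $s^\alpha$ with $\alpha>0$ contributes $t^{-\alpha}/\Gamma(1-\alpha)$. We conclude by taking $N=2$, and then $N\geq2/\beta$.
\end{proof}

\begin{lemma}\label{real}
The real linear map $z\mapsto\Re(zv)$ is injective on $\CC$, and $x\mapsto\ell Ax$ maps $\RR^n$ onto $\CC$.
\end{lemma}

\begin{proof}
Otherwise $v$ or $\ell$ has a nonzero complex multiple $e$ with real entries. Then $\lambda^{\beta_j}e_j$ equals $(Ae)_j$ or $(eA)_j$, and so it is real for every $j$. Since no $\lambda^{\beta_j}$ is real, $e=0$, which is a contradiction.
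\end{proof}

\subsection{Convolution estimates}

\begin{lemma}\label{conv}
Fix $0\leq\sigma\leq1+\beta$. Then $\kappa*\jb t^{-\sigma}\leq C_\sigma\jb t^{-\sigma}$. If $\sigma<1+\beta$, then
\[\sup_{t\geq0}\ \jb t^\sigma\big((\kappa\mathbf 1_{(L,\infty)})*\jb t^{-\sigma}\big)\longrightarrow0\quad\text{as }L\to\infty .\]
\end{lemma}

\begin{proof}
For $t>L\geq0$, split $\int_L^t\kappa(s)\jb{t-s}^{-\sigma}ds$ at $s=t/2$. After multiplication by $\jb t^\sigma$, the two parts are bounded by
\[2^\sigma\int_L^\infty\kappa(s)\,ds\qquad\text{and}\qquad\jb t^\sigma\kappa(t/2)\int_0^t\jb s^{-\sigma}ds .\]
The second expression is bounded. It tends to $0$ as $t\to\infty$ when $\sigma<1+\beta$.
\end{proof}

The operator $\mathcal MQ=K*Q-\widehat K(0)Q$ measures the error made by replacing the history of $Q$ with its present value.

\begin{lemma}\label{memory}
For $Q\in C^1$ and $L\geq1$,
\begin{equation}\label{M1}
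|\mathcal MQ|\lesssim L^2\big(|Q(0)|\jb t^{-1-\beta}+\kappa*|Q'|\big)+(\kappa\mathbf 1_{(L,\infty)})*|Q|+L^{-\beta}|Q| .
\end{equation}
If $|Q|\lesssim\jb t^{-\beta}$ and $|Q'|\lesssim\jb t^{-1-\beta}$, then $|\mathcal MQ|\lesssim\jb t^{-2\beta}$.
\end{lemma}

\begin{proof}
The part of $K$ on $(L,\infty)$ gives the last two terms of \eqref{M1}. After an integration by parts, the other part gives $-J(t)Q(0)-J*Q'$, where $J(t)=\int_t^\infty K\mathbf 1_{(0,L)}$. Since
\[|J|\lesssim\mathbf 1_{[0,L]}\lesssim L^2\jb t^{-1-\beta}\leq L^2\kappa ,\]
we obtain \eqref{M1}. For the last assertion we may assume $t\geq1$, and we write
\[\mathcal MQ(t)=\int_0^tK(s)\big(Q(t-s)-Q(t)\big)ds-\Big(\int_t^\infty K\Big)Q(t).\]
The region $s<t/2$ contributes at most $Ct^{-1-\beta}\int_0^ts\kappa(s)\,ds$. The region $s>t/2$ contributes at most $Ct^{-1-\beta}\int_0^t\jb s^{-\beta}ds$. These and the last term are $O(t^{-2\beta})$.
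\end{proof}

\section{The amplitude equation}\label{sec:amp}

\subsection{Periodic profiles}

We construct a periodic profile for every small amplitude $w\in\CC$, at the price of an extra term in the equation for $z$. A second parameter $h\in\RR^n$ stands for a frozen value of the slowly decaying part of $y$.

Let $\mathcal A$ be the Banach algebra of $2\pi$-periodic functions with $\sum_k\jb k|X_k|<\infty$. For $\Omega$ near $\omega$, consider the following equation for a real $X\in\mathcal A^n$, where $G=g(X)$:
\begin{equation}\label{LS}
\begin{gathered}
X=2\Re(Zv)+Y,\\
Z=we^{i\phi}+\sum_{k\neq1}\frac{\ell G_k}{ik\Omega-\lambda}e^{ik\phi},\qquad
Y=h+\sum_k\widehat K(ik\Omega)G_ke^{ik\phi}.
\end{gathered}
\end{equation}
By \eqref{Khat}, the multipliers are holomorphic in $(\Omega,\mu)$ near $(\omega,0)$, and bounded there uniformly in $k$. The analytic implicit function theorem gives a unique small solution, real analytic in $(w,h,\Omega,\mu)$, with $\|G\|_{\mathcal A}\lesssim|w|^2+|h|^2$.

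By uniqueness, replacing $w$ with $e^{i\psi}w$ translates $\phi$ by $\psi$, and so it multiplies $G_k$ by $e^{ik\psi}$. Expanding in powers of $w$ and $\bar w$, we see that $G_0$ and $G_1/w$ are analytic functions of $(\rho,h,\Omega,\mu)$, where $\rho=|w|^2$. They vanish at $(\rho,h)=(0,0)$. Hence the equation
\begin{equation}\label{Fdef}
F+i\Omega=\lambda+\ell G_1/w
\end{equation}
determines real analytic, real valued functions $F(\rho,h)$ and $\Omega(\rho,h)$ near $(0,0)$, which are also analytic in $\mu$.

We substitute this $\Omega$ in \eqref{LS}. From now on $X(w,h)$, $Y(w,h)$, $Z(w,h)$ and $G(w,h)$ denote the values at $\phi=0$, so that the profile is $\phi\mapsto X(e^{i\phi}w,h)$. Equations \eqref{LS} and \eqref{Fdef} give
\begin{equation}\label{Zeq}
D_wZ[i\Omega w]=\lambda Z+\ell G-Fw,\qquad Z=w+O(|w|^2+|h|^2),
\end{equation}
where $D_w$ is the real differential.

\begin{proposition}\label{profile}
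For $\mu=0$,
\begin{equation}\label{Fexp}
F+i\Omega=i\omega+c\rho+\ell B_2(v,h)+O(\rho^2+|h|^2).
\end{equation}
For small $\mu$,
\begin{equation}\label{F0}
F(\rho,0)=\gamma+\rho\,\big(a+O(|\rho|+|\mu|)\big).
\end{equation}
Moreover, part \textup{(i)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $h=0$. By \eqref{Khat} and \eqref{LS},
\begin{equation}\label{modes}
X_k=\Delta(ik\Omega)^{-1}G_k\qquad\text{for }k\neq\pm1 .
\end{equation}
At $\mu=0$ this gives, up to errors $O(|w|^3)$,
\[X_1=wv,\qquad X_0=-\rho A_0^{-1}B_2(v,\bar v),\qquad X_2=\tfrac12w^2\Delta_0(2i\omega)^{-1}B_2(v,v),\]
while the modes $|k|\geq3$ are $O(|w|^3)$ in $\mathcal A$. Thus the cubic part of $\ell G_1$ is $c\rho w$. For general $h$ we have $X=h+2\Re(we^{i\phi}v)$ to first order, so the term of $G_1$ that is bilinear in $(w,h)$ is $wB_2(v,h)$. This proves \eqref{Fexp}. Since $F(0,0)=\gamma$, \eqref{F0} follows.

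As $a\neq0$, the equation $F(\rho,h)=0$ has a unique small solution $\rho=\rho_*(h)$, analytic in $(h,\mu)$. If $a\gamma<0$, then $r_0^2:=\rho_*(0)$ is positive. Set
\[P(\phi)=X(r_0e^{i\phi},0),\qquad\Omega_\mu=\Omega(r_0^2,0).\]
Now \eqref{Fdef} reads $(i\Omega_\mu-\lambda)w=\ell G_1$, with $i\Omega_\mu\neq\lambda$. Hence \eqref{modes} also holds for $k=\pm1$, which is the required equation for $P$. The curve is simple because $X(\cdot,0)$ is an embedding near $0$, by Lemma \ref{real}.
\end{proof}

For later use, the case $k=0$ of \eqref{modes} gives
\begin{equation}\label{mean}
G_0(r_0^2,0)=-AP_0,\qquad|P_0|\lesssim|\mu| .
\end{equation}

\subsection{Modulation}

Let $|\mu|\leq\varepsilon$, and let $x$ be a solution with $|x|\leq\varepsilon$ on an interval starting at $0$. By \eqref{split} and Lemma \ref{real}, $|y|+|z|\lesssim\varepsilon$. Given a $C^1$ function $h(t)=O(\varepsilon)$, we define $w(t)$ by $z=Z(w,h)$, and we put
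\[r=|w|,\qquad u=x-X(w,h)=y-Y(w,h),\qquad\eta=w'-i\Omega w .\]
Here $F$ and $\Omega$ are evaluated at $(r(t)^2,h(t))$. The quantities $r$, $u$ and $F$ are all $O(\varepsilon)$.

The difference $\mathcal N=g(x)-G(w,h)$ satisfies $|\mathcal N|\lesssim(r+|h|+|u|)|u|$. Subtracting \eqref{Zeq} from the equation for $z$, we find
\[D_wZ[\eta]=Fw+\ell\mathcal N-D_hZ[h'].\]
Since $D_wZ-I$ and $D_hZ$ are $O(r+|h|)$, this gives the amplitude equation
\begin{equation}\label{amp}
|\eta-Fw|\lesssim(r+|h|)\big(r|F|+|h'|\big)+(r+|h|+|u|)|u| .
\end{equation}
Where $r>0$, the same bound holds for $|r'-rF|$, because $rr'=\Re(\bar w\eta)$.

It remains to control $u$. We will need three choices of $h$.

\begin{proposition}\label{uprop}
Let $L=\varepsilon^{-1/3}$ and $\kappa_\varepsilon=C(\varepsilon^{1/3}+\mathbf 1_{(L,\infty)})\kappa$, with $C$ large. Then
\begin{equation}\label{uest}
|u|\leq E+\kappa_\varepsilon*(|u|+q)+\nu q
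\end{equation}
in each of the following cases, where in \textup{(c)} we assume $a\gamma<0$:
\[
\begin{array}{llll}
\textup{(a)}&h=0,&q=r^2,&E=C|x_0|\jb t^{-\beta};\\[2pt]
\textup{(b)}&h=T(1+t)x_0,&q=r^2+|h|^2,&E=C|x_0|\jb t^{-1-\beta};\\[2pt]
\textup{(c)}&h=T(1+t)(x_0-P_0),&q=|F|,&E=C_*\jb t^{-2\beta}.
\end{array}
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first treat the oscillating modes. For $k\neq0$ and $s\geq0$, let
\[K_k(s,\Omega)=\int_0^\infty K(s+\sigma)e^{-ik\Omega\sigma}d\sigma .\]
Rotate the path to the ray $\arg\sigma=-\vartheta\operatorname{sgn}k$. On this ray, $|s+\sigma|\geq\max(s,|\sigma|)$ and the exponential has modulus $e^{-|k|\Omega|\sigma|\sin\vartheta}$. Hence \eqref{Kbound} gives
\[|K_k|+|\partial_\Omega K_k|\lesssim\jb s^{-1-\beta},\]
uniformly in $k$. It follows that the function
\[\Psi(s,w,h)=\sum_{k\neq0}K_k\big(s,\Omega(|w|^2,h)\big)\,G_k(w,h)\]
satisfies
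\[|\Psi|\lesssim\jb s^{-1-\beta}(r+|h|)^2,\qquad|D_{w,h}\Psi|\lesssim\jb s^{-1-\beta}(r+|h|).\]
Since $\partial_sK_k=ik\Omega K_k-K$ and $D_wG_k[iw]=ikG_k$, we have
\[\frac{d}{d\tau}\Psi\big(t-\tau,w(\tau),h(\tau)\big)=K(t-\tau)(G-G_0)+D_w\Psi[\eta]+D_h\Psi[h'] .\]
We integrate over $[0,t]$ and use
\[y=Tx_0+K*(G+\mathcal N),\qquad Y=h+\widehat K(0)G_0+\Psi(0,w,h).\]
With $Q(t)=G_0(r(t)^2,h(t))$ and $V=(r+|h|)(|\eta|+|h'|)$, the result is
\begin{equation}\label{ubasic}
|u|\lesssim|Tx_0-h+\mathcal MQ|+\big(r(0)+|h(0)|\big)^2\jb t^{-1-\beta}+\kappa*(\varepsilon|u|+V).
\end{equation}
The function $G_0$ is invariant under rotations of $w$ and vanishes to second order in $(w,h)$, so $|Q'|\lesssim V$. By \eqref{amp}, in all three cases
\begin{equation}\label{V}
|Q'|+V\lesssim(r+|h|)r|F|+\varepsilon(|u|+|h'|)\lesssim\varepsilon(q+|u|+|h'|).
\end{equation}

\textbf{Step 2.} In cases (a) and (b), we have $|Q|\lesssim q$, $r(0)+|h(0)|\lesssim|x_0|$ and $|h'|\lesssim|x_0|\jb t^{-1-\beta}$. By \eqref{Kbound}, $|Tx_0-h|$ has the bound stated for $E$. Insert \eqref{M1} and \eqref{V} in \eqref{ubasic}. Since $L^2\varepsilon=\varepsilon^{1/3}$, and Lemma \ref{conv} controls $\kappa*|h'|$, we obtain \eqref{uest}.

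\textbf{Step 3.} In case (c), we use \eqref{mean} to write $Q=Q_1+Q_2-AP_0$, where
\[Q_1=G_0(r^2,h)-G_0(\rho_*(h),h),\qquad Q_2=G_0(\rho_*(h),h)-G_0(r_0^2,0).\]
The constant term gives $\mathcal M(-AP_0)=-TP_0$, and
\[|T(t)(x_0-P_0)-h(t)|\lesssim\jb t^{-1-\beta}.\]
Next, $|Q_2|\lesssim|h|$ and $|Q_2'|\lesssim|h'|$, so that $|\mathcal MQ_2|\lesssim\jb t^{-2\beta}$ by Lemma \ref{memory}. Finally,
\[|Q_1|\lesssim|r^2-\rho_*(h)|\lesssim|F|,\qquad|Q_1'|\lesssim\varepsilon(q+|u|)+|h'| .\]
Applying \eqref{M1} to $Q_1$ completes the proof.
\end{proof}

By Lemma \ref{conv}, any positive linear combination $m$ of the weights $\jb t^{-\sigma}$ with $\sigma\in\{0,\beta,2\beta,1+\beta/2\}$ satisfies
\begin{equation}\label{absorb}
\kappa_\varepsilon*m\leq\nu m .
\end{equation}
Thus $\kappa_\varepsilon*|u|$ can be absorbed in the corresponding weighted supremum norms.

\section{Proof of Theorem \ref{main}}\label{sec:main}

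We fix $\varepsilon$ small, and then $\delta\ll\varepsilon^2$. In the first two subsections we take $h=0$. Then $|x|\lesssim r+|u|$, and \eqref{amp} gives
\begin{equation}\label{radial}
\Big|\frac{r'}r-F(r^2,0)\Big|\lesssim\varepsilon|F(r^2,0)|+|u|\qquad\text{whenever }r>0\text{ and }|u|\lesssim r .
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{apriori}
If $a<0$ and $|x|\leq\varepsilon$ on $[0,t_1]$, then on this interval
\[|x|\lesssim(|x_0|+\gamma_+)^{1/2}.\]
If in addition $\gamma\leq0$, then $|x|\lesssim\jb t^{-\beta/2}$. If $a>0$ and $|x|\leq\varepsilon$ on $[0,\infty)$, then $|x|\lesssim(|x_0|+|\gamma|)^{1/2}$.
\end{lemma}

\begin{proof}
Let $R$ be the supremum of $r$ on the interval. Case (a) of Proposition \ref{uprop} and \eqref{absorb} give
\[\sup|u|\leq C|x_0|+\nu R^2 .\]
Suppose that $a<0$ and $R^2>C_1(|x_0|+\gamma_+)$, with $C_1$ large. By \eqref{F0} and \eqref{radial}, $r'<0$ whenever $r\geq R/2$. This is impossible, since $r(0)\leq C|x_0|<R/2$.

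Suppose that $a>0$ and $R^2>C_1(|x_0|+|\gamma|)$. Then $r'\geq ar^3/2$ whenever $r\geq R/2$, so $r$ is unbounded. This is also impossible, and the first and third assertions follow.

For the second, let $M(t)=\sup_{s\leq t}\jb s^\beta r(s)^2$. The weight $\jb t^{-\beta}$ in \eqref{uest} gives
\[\jb t^\beta|u(t)|\leq C|x_0|+\nu M(t).\]
Consider a time $t>0$ at which $\jb t^\beta r^2=M(t)\geq\max(1,2/|a|)$. There $|u|\leq\nu r^2$, and hence $r'/r\leq-|a|r^2/4$. Therefore
\[\frac d{dt}\log\big(\jb t^\beta r^2\big)\leq\beta\jb t^{-1}-\tfrac12|a|M(t)\jb t^{-\beta}<0,\]
which cannot happen at a running maximum. Thus $M\lesssim1$.
\end{proof}

When $a<0$ and $|x_0|<\delta$, the lemma and a continuity argument show that the solution is global and remains in $|x|\leq\varepsilon$. Part (iv) will therefore follow from parts (ii) and (iii).

\subsection{Selection of the amplitude}

Assume that $|x|\leq\varepsilon$ on $[0,\infty)$, and now let $R=\limsup_{t\to\infty}r$. Taking upper limits in \eqref{uest}, we get
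\[\limsup_{t\to\infty}|u|\leq\nu R^2 .\]
If $R=0$, then $x\to0$. Suppose that $R>0$. For large $t$ and $r\geq R/2$, \eqref{radial} becomes
\[|r'/r-F(r^2,0)|\leq\nu\big(|F(r^2,0)|+R^2\big).\]
Let $\varrho\in(R/2,R]$ be a level with $|F(\varrho^2,0)|>3\nu R^2$. When $t$ is large and $r$ is close to $\varrho$, the derivative $r'$ has a fixed sign and is bounded away from zero. Hence $r$ eventually stays on one side of $\varrho$, at a positive distance from it.

This is false for $\varrho=R$, and so $|F(R^2,0)|\leq3\nu R^2$. By \eqref{F0}, it follows that $a\gamma<0$ and $|R/r_0-1|\leq\nu$. The same observation now applies to $\varrho=3R/4$, and $r$ must eventually stay above that level. Thus, for large $t$,
\begin{equation}\label{annulus}
\tfrac23r_0\leq r\leq\tfrac32r_0,\qquad|u|\leq r_0^2 .
\end{equation}

\subsection{Convergence to the cycle}

We continue with a solution satisfying \eqref{annulus}, and change to the choice (c) of $h$. Since $h\to0$, the functions $w$ and $u$ change by quantities that tend to zero. Hence $r\sim r_0$ and $|u|+|h|\leq r_0$ for $t\geq t_0$, if $t_0$ is large.

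Write $F(t)=F(r(t)^2,h(t))$. By \eqref{amp}, for $t\geq t_0$,
\[F'=\alpha(t)F+O\big(r_0^2(\varepsilon|F|+|u|)+|h'|\big),\qquad\alpha=2r^2\partial_\rho F .\]
The coefficient $\alpha$ has the sign of $a$, and $|\alpha|\geq\alpha_0$ for some $\alpha_0\sim r_0^2$. If $a<0$ we integrate from $t_0$. If $a>0$ we integrate from infinity, using that $F$ is bounded. In both cases,
\begin{equation}\label{Fint}
|F(t)|\lesssim e^{-\alpha_0(t-t_0)}+\int_{t_0}^\infty e^{-\alpha_0|t-s|}\big(\alpha_0(\varepsilon|F|+|u|)+|h'|\big)(s)\,ds .
\end{equation}

For $N\geq1$, let $m=\jb t^{-2\beta}+N^{-1}$ and $\|\varphi\|_N=\sup_{t\geq0}|\varphi|/m$. This norm is finite on bounded functions. Enlarge $t_0$, independently of $N$, so that $|m'|\leq\alpha_0m/2$ for $t\geq t_0$. Then \eqref{Fint}, \eqref{uest} and \eqref{absorb} give
\[\|F\|_N\leq C_*+C\big(\varepsilon\|F\|_N+\|u\|_N\big),\qquad\|u\|_N\leq C_*+\nu\|F\|_N ,\]
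with $C_*$ independent of $N$. After absorbing the small terms and letting $N\to\infty$, we obtain
\[|F|+|u|\leq C_*\jb t^{-2\beta}.\]
Consequently $r^2=\rho_*(h)+O_*(t^{-2\beta})$ and, by \eqref{amp}, $\eta=O_*(t^{-2\beta})$.

Write $w=re^{i\theta}$ for $t\geq t_0$. Since $h=O(t^{-\beta})$, we find
\begin{align*}
x&=X(w,h)+u=P(\theta)+O_*(t^{-\beta}),\\
\theta'&=\Omega(r^2,h)+\Im(\eta/w)=\Omega_\mu+\pi_\mu(h)+O_*(t^{-2\beta}),
\end{align*}
where $\pi_\mu$ is the differential at $0$ of $h\mapsto\Omega(\rho_*(h),h)$. By \eqref{Texp}, this is \eqref{asym} with $d(\mu)\cdot\xi=-\pi_\mu(A^{-1}\xi)$. Finally, \eqref{Fexp} gives
\[\pi_0(h)=a^{-1}\Im\big(\bar c\,\ell B_2(v,h)\big).\]
This proves part (ii).

\subsection{The exceptional set}

The usual construction of a stable manifold loses a factor $\gamma^{-1}$. We avoid this loss by integrating along complex rays. Let $\mathcal B$ be the space of bounded continuous functions $\Sigma_\vartheta\to\CC^n$ that are holomorphic in the interior, with the supremum norm. Define
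\[(\mathcal LG)(t)=\int_0^tK(t-s)G(s)\,ds-\sum_\pm\Pi_\pm\int_0^{\infty e^{\mp i\vartheta}}e^{-\lambda_\pm s}G(t+s)\,ds,\]
with straight paths of integration. Since $\Re(\lambda_\pm e^{\mp i\vartheta})\gtrsim1$, the operator $\mathcal L$ is bounded on $\mathcal B$ uniformly in $\mu$. By Lemma \ref{conv} and $|t+s|\geq|t|$, it is also bounded for the norm $\sup\jb t^\beta|G|$.

For small $H\in\mathcal B$, Picard iteration therefore gives a unique small solution of
\begin{equation}\label{fixed}
\xi=H+\mathcal Lg(\xi).
\end{equation}
It depends holomorphically on $H$, and $\|\xi\|\leq2\|H\|$ in either norm.

Let $x$ be a solution with $|x|\leq\varepsilon$ on $[0,\tau]$, where $\tau\geq0$. Its history defines
\[H_\tau(t)=T(\tau+t)x_0+\int_0^\tau K(\tau+t-s)g(x(s))\,ds,\]
and \eqref{Kbound} gives
\begin{equation}\label{Htau}
\|H_\tau\|_{\mathcal B}\lesssim|x_0|\jb\tau^{-\beta}+(\kappa*|x|^2)(\tau)\lesssim\varepsilon .
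\end{equation}
Let $\xi_\tau$ be the corresponding solution of \eqref{fixed}. By uniqueness, it is real on the real axis. We set
\[\zeta(\tau)=z(\tau)+\ell\int_0^{\infty e^{-i\vartheta}}e^{-\lambda s}g(\xi_\tau(s))\,ds .\]

The number $\zeta(0)=\lambda^{-1}\ell Ax_0+O(|x_0|^2)$ is an analytic function of $x_0$, with bounds uniform in $\mu$. By Lemma \ref{real},
\[W_\mu=\{|x_0|<\delta:\zeta(0)=0\}\]
is an analytic submanifold of codimension two, and it equals $\{0\}$ when $n=2$.

Suppose that $x_0\in W_\mu$. The function
\[z_*(t)=-\ell\int_0^{\infty e^{-i\vartheta}}e^{-\lambda s}g(\xi_0(t+s))\,ds\]
satisfies $z_*'=\lambda z_*+\ell g(\xi_0)$ and $z_*(0)=\lambda^{-1}\ell Ax_0$. Thus $\xi_0$ solves \eqref{split} on the real axis, and $x=\xi_0=O(|x_0|\jb t^{-\beta})$. The next proposition gives the converse and completes the proof of Theorem \ref{main}.

\begin{proposition}
If $\gamma>0$, $|x|\leq\varepsilon$ on $[0,\infty)$ and $x(t)\to0$, then $\zeta(0)=0$.
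\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that $\zeta(\tau)=0$ for large $\tau$. Since $\gamma>0$, the rays in the definitions of $\mathcal L$ and $\zeta$ can be rotated to the real axis. Let $\mathcal L_0$ be the resulting operator on bounded continuous functions on $[0,\infty)$. Its norm is $O(\gamma^{-1})$. Because $z$ is bounded,
\begin{equation}\label{zback}
z(t)=-\ell\int_0^\infty e^{-\lambda s}g(x(t+s))\,ds .
\end{equation}
Hence both $x(\tau+\cdot)$ and $\xi_\tau$ solve $\xi=H_\tau+\mathcal L_0g(\xi)$ on $[0,\infty)$. Both tend to zero uniformly as $\tau\to\infty$, the second by \eqref{Htau}. For large $\tau$ they lie in a ball on which $\mathcal L_0g$ has Lipschitz constant less than one, and so they coincide. Now \eqref{zback} gives $\zeta(\tau)=0$.

\textbf{Step 2.} We show that $\zeta$ is real analytic on $(0,\infty)$. Fix $\tau_0>0$. By Lemma \ref{analytic}, the map $\tau\mapsto x(\tau\,\cdot)\in C([0,1],\CC^n)$ extends holomorphically to a small disc around $\tau_0$. We may assume that $|\arg\tau|\leq\vartheta/4$ on this disc, and that the extension is bounded by $2\varepsilon$. In particular,
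\[z(\tau)=e^{\lambda\tau}z(0)+\tau\int_0^1e^{\lambda\tau(1-s)}\ell g(x(\tau s))\,ds\]
extends holomorphically.

For real $\tau$, the function $t\mapsto\xi_\tau(\tau t)$ solves \eqref{fixed} with $K$, $\lambda_\pm$, $\Pi_\pm$ replaced by $\tau K(\tau\,\cdot)$, $\tau\lambda_\pm$, $\tau\Pi_\pm$, and with
\[H(t)=T(\tau(1+t))x_0+\tau\int_0^1K(\tau(1+t-s))\,g(x(\tau s))\,ds .\]
By Proposition \ref{kernel}, all of these are defined and holomorphic for $\tau$ in the disc. Moreover,
\[\int_0^\infty|\tau|\kappa(|\tau|s)\,ds\lesssim1,\qquad\Re(\tau\lambda_\pm e^{\mp i\vartheta})\gtrsim|\tau| .\]
Thus the rescaled operator has norm $O(1)$ and $\|H\|_{\mathcal B}\lesssim\varepsilon$, independently of $\tau_0$. The Picard iterates are holomorphic in $\tau$ and converge uniformly. After the substitution $s\mapsto\tau s$, the integral in the definition of $\zeta$ is therefore holomorphic too.

\textbf{Step 3.} The first two steps give $\zeta=0$ on $(0,\infty)$. As $\tau\to0$ we have $H_\tau\to H_0$ in $\mathcal B$, because $T$ is uniformly continuous and $\int_0^\tau\kappa\to0$. Hence $\zeta(0)=0$.
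\end{proof}

\section{Instability}\label{sec:inst}

We now prove Theorem \ref{thmsub}, so $a>0$ throughout. Its part (ii) is a direct consequence of parts (ii) and (iii) of Theorem \ref{main}.

\subsection{The critical parameter}

Let $\mu=0$. In \eqref{Fexp}, the term that is linear in $h$ can initially be much larger than $a\rho$. We choose the data so that this term has a favorable sign.

Fix a unit vector $e\in\RR^n$ with $\ell Ae\neq0$, and let
\[\psi(t)=\Re\,\ell B_2\big(v,T(1+t)e\big).\]
By Proposition \ref{kernel}, $\psi$ is the sum of an integrable function and a finite combination of real powers of $1+t$. Such a combination eventually has constant sign. Replacing $e$ with $-e$ if necessary, we may assume that the negative part of $\psi$ is integrable.

Take $x_0=\varsigma e$ with $\varsigma>0$ small, and suppose that $|x|\leq\varepsilon$ for all time. We use the choice (b) of $h$ and put $R=\sup_{t\geq0}r$. Then
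\[R\geq r(0)\gtrsim\varsigma,\qquad|h|\lesssim\varsigma\jb t^{-\beta},\qquad|h'|\lesssim\varsigma\jb t^{-1-\beta}.\]
In particular $q\lesssim R^2$, and \eqref{uest} with \eqref{absorb} gives
\[|u|\lesssim\varsigma\jb t^{-1-\beta/2}+\nu R^2 .\]
Whenever $r\geq R/2$, \eqref{amp} and \eqref{Fexp} now imply
\begin{align*}
\frac{r'}r&\geq F-C\big(R|F|+|h'|+|u|\big)\\
&\geq\frac a5R^2+\varsigma\psi-C\varsigma\jb t^{-1-\beta/2}-CR\varsigma\jb t^{-\beta}.
\end{align*}
Since $\varsigma\lesssim R$, the last term is at most $aR^2/10$ in absolute value after a time independent of $\varsigma$. Before that time it is $O(\varsigma)$. Hence there is a nonnegative $\chi\in L^1(0,\infty)$, independent of $\varsigma$, such that
\[\frac{r'}r\geq\frac a{10}R^2-\varsigma\chi(t)\qquad\text{whenever }r\geq R/2 .\]
Start at a time when $r\geq3R/4$. If $\varsigma\|\chi\|_{L^1}<\log(3/2)$, then $r$ remains above $R/2$ and grows exponentially. This contradiction proves part (i).

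\subsection{The boundary of the basin}

By part (i), there is a point $x^\sharp$ with $|x^\sharp|\ll\varepsilon^2$ whose solution leaves the ball $|x|\leq\varepsilon$ when $\mu=0$. After decreasing $\delta$, the same is true for all $|\mu|<\delta$.

Let $\gamma<0$, and consider initial values on the segment $[0,x^\sharp]$. Let $O_1$ be the set of those whose solution leaves the ball. Let $O_2$ be the set of those whose solution remains in the ball and tends to $0$. These sets are disjoint, $x^\sharp\in O_1$, $0\in O_2$, and $O_1$ is relatively open.

We claim that $O_2$ is also relatively open. Since $\gamma<0$, \eqref{split} takes the form
\[x=\mathcal S(t)x_0+\mathcal R*g(x),\]
where $\mathcal R\in L^1$, and $\mathcal S$ is bounded and tends to $0$. Let $x_0\in O_2$. By Lemma \ref{apriori}, $\sup|x|\leq\varepsilon/2$. Choose $\varrho\in(0,\varepsilon/2)$ so that $g$ has Lipschitz constant at most $(2\|\mathcal R\|_{L^1})^{-1}$ on $|x|\leq2\varrho$. Choose $t_0$ so that $|x|\leq\varrho$ for $t\geq t_0$.

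Let $\tilde x$ be the solution with initial value $\tilde x_0$ close to $x_0$. As long as $|\tilde x-x|\leq\varrho$, continuous dependence on $[0,t_0]$ gives
\[\sup_{[0,t]}|\tilde x-x|\leq o(1)+\tfrac12\sup_{[0,t]}|\tilde x-x|\qquad\text{as }\tilde x_0\to x_0 ,\]
uniformly in $t$. Thus $|\tilde x-x|\leq\varrho$ for all time. The integral equation then yields $\limsup|\tilde x|\leq\frac12\limsup|\tilde x|$, and the claim follows.

The first point of the segment outside $O_2$ belongs to neither set. Its solution remains in the ball and does not tend to $0$, so it satisfies \eqref{asym} by Theorem \ref{main}. This proves part (iii).

\appendix

\section{The representation of solutions}\label{appA}

Let $G$ be bounded and continuous, and define $z$, $y$, $x$ by \eqref{split} with $G$ in place of $g(x)$. By \eqref{Khat},
\[\widehat T(s)=\frac{\widehat K(s)-\widehat K(0)}sA=\frac1s\Delta(s)^{-1}\Lambda(s)-\sum_\pm\frac{\Pi_\pm A}{\lambda_\pm(s-\lambda_\pm)} .\]
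Hence, for large $\Re s$,
\[\widehat x=\sum_\pm\frac{\Pi_\pm(\lambda_\pm^{-1}Ax_0+\widehat G)}{s-\lambda_\pm}+\widehat Tx_0+\widehat K\widehat G=\Delta^{-1}\big(s^{-1}\Lambda x_0+\widehat G\big).\]
Equivalently, $\widehat x=s^{-1}x_0+\Lambda^{-1}(A\widehat x+\widehat G)$. Thus $x$ is the unique solution of the linear equation \eqref{volterra} with $Ax+G$ in place of $f$. Both formulations are causal, so \eqref{volterra} and \eqref{split} are equivalent on every finite interval.

We also used the following fact. Its proof is the rescaling argument used for parabolic equations in \cite{Ang}.

\begin{lemma}\label{analytic}
Let $x$ be a global solution with $|x|\leq\varepsilon$. Then $\tau\mapsto x(\tau\,\cdot)\in C([0,1],\CC^n)$ extends holomorphically near every $\tau_0>0$.
\end{lemma}

\begin{proof}
The function $x(\tau\,\cdot)$ solves \eqref{volterra} with $\tau^{\beta_j}f_j$ in place of $f_j$. This equation is holomorphic in $\tau$ and in the unknown. Its linearization is the identity minus a weakly singular Volterra operator, which has spectral radius zero. The implicit function theorem applies.
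\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{appB}

Move the equilibrium to the origin, and let $\mu=b-b_*$ and $e=(1,-1)^{\mathsf T}$. Then
\[A=\begin{pmatrix}b-1&1\\-b&-1\end{pmatrix},\qquad g(x)=(bx_1^2+2x_1x_2+x_1^2x_2)\,e .\]
With $p=s^\beta$, we have
\begin{equation}\label{bres}
\det\Delta(s)=p^2-(b-2)p+1,\qquad\Delta(s)^{-1}e=\frac{(p,\,-p-1)^{\mathsf T}}{\det\Delta(s)} .
\end{equation}
Thus (H) holds with $\omega=1$, and $\gamma=\cos\big(\beta^{-1}\arccos\frac{b-2}2\big)$ has a positive derivative at $b_*$.

Now let $b=b_*$, $\varphi=\beta\pi/2$ and $m=2^\beta$. Take $v=(1,-1-e^{-i\varphi})^{\mathsf T}$. The residue of \eqref{bres} at $s=i$ gives $\ell e=(2\beta\sin\varphi)^{-1}$. From the expression for $g$,
\begin{equation}\label{bB}
B_2(v,h)=2\big((1+e^{i\varphi})h_1+h_2\big)e,\qquad B_2(\bar v,h)=2\big((1+e^{-i\varphi})h_1+h_2\big)e,
\end{equation}
and
\[B_2(v,\bar v)=0,\quad B_2(v,v)=4i\sin\varphi\;e,\quad\tfrac12B_3(v,v,\bar v)=-(3+e^{i\varphi}+2e^{-i\varphi})\,e .\]
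At $s=2i$ we have $p=me^{i\varphi}$ and $\det\Delta=(m-1)(me^{2i\varphi}-1)$. Hence \eqref{lyap} becomes
\[c=\frac1{2\beta\sin\varphi}\Big(-3-e^{i\varphi}-2e^{-i\varphi}+\frac{4i\sin\varphi}{me^{2i\varphi}-1}\Big).\]
Since $|me^{2i\varphi}-1|^2=(m-1)^2+4m\sin^2\varphi$,
\[2\beta a\sin\varphi=-3-3\cos\varphi+\frac{8m\sin^2\varphi\cos\varphi}{(m-1)^2+4m\sin^2\varphi}\leq-3-\cos\varphi<0 .\]
Theorem \ref{main} therefore applies, with $a<0$ and $W_\mu=\{0\}$.

By \eqref{bB}, $h\mapsto\ell B_2(v,h)$ maps $\RR^2$ onto $\CC$. Thus $d(0)\neq0$, and $d(\mu)\neq0$ for small $\mu$. Integrating \eqref{asym} gives the stated phase, with
\[D_b(x_0)=\frac{d(\mu)\cdot(x_0-P_0)}{\Gamma(2-\beta)} .\]

\end{document}
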